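\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{quest}[prop]{Question}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\bphi}{\mathbf{\Phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Geodesics on stable anisotropic minimal hypersurfaces]{Geodesics and volume growth for stable anisotropic minimal hypersurfaces in $\mathbf{R}^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chodosh and Li on the cubic volume growth of stable anisotropic minimal hypersurfaces in $\RR^4$, under the same pinching condition on the integrand. Minimizing geodesics take the place of $\mu$-bubbles, and no geometric measure theory, Sobolev inequality or topological argument is needed.

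The proof also shows that the hypersurface is properly embedded and that its intrinsic and extrinsic distances are comparable. All constants are explicit and independent of the integrand.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi:\RR^4\setminus\{0\}\to(0,\infty)$ be of class $C^3$ and positively homogeneous of degree one. The \emph{anisotropic area} of an immersion $X:M^3\to\RR^4$ with unit normal $\nu$ is
\[
\bphi(M)=\int_M\Phi(\nu)\,d\mu .
\]
The immersion is \emph{$\bphi$-stationary and stable} if, for every compactly supported deformation, the first variation of $\bphi$ vanishes and the second is nonnegative. The choice $\Phi(v)=|v|$ gives stable minimal hypersurfaces. We are concerned with the following question.

\begin{quest}\label{quest}
If $M$ is complete, $\bphi$-stationary and stable, do its geodesic balls of radius $\rho$ have volume at most $C\rho^3$?
\end{quest}

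The analogue for minimal surfaces in $\RR^3$ goes back to Pogorelov \cite{Pog}. Such a bound implies flatness for the area functional, by Schoen--Simon--Yau \cite{SSY}, and for integrands $C^4$-close to it, by Winklmann \cite{Win}.

Chodosh and Li \cite{CL} answered Question \ref{quest} for integrands with
\begin{equation}\label{eq:pinch}
|v|^2\le D^2\Phi(\nu)(v,v)\le\sqrt2\,|v|^2\qquad\text{for all }\nu\in S^3,\ v\perp\nu .
\end{equation}
They first show that $M$ has one end, using the Michael--Simon inequality, Moser iteration and harmonic functions. They then pass to a conformal metric whose scalar curvature is positive in the spectral sense, and construct warped $\mu$-bubbles of bounded area and diameter. A topological argument and an isoperimetric inequality finish the proof. We replace these steps by a Riccati inequality along geodesics and two integral estimates.

\subsection{Main results}

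The following is the main theorem of \cite{CL}, with new constants and without the assumption that $M$ is simply connected.

\begin{theo}\label{theo:main}
Let $\Phi$ satisfy \eqref{eq:pinch}, and let $X:M^3\to\RR^4$ be a complete, two-sided, $\bphi$-stationary and stable immersion. Let $o\in M$ with $X(o)=0$, and put $r=|X|$. Then, with
\[
Q=402,\qquad V_0=\tfrac{4\pi}{3}(2Q)^3,
\]
the following hold for every $\rho>0$:
\begin{enumerate}[label=(\roman*)]
\item $|B_M(o,\rho)|\le V_0\rho^3$.
\item $\max_{\Sigma_0}r\le Q\min_{\Sigma_0}r$ for every component $\Sigma_0$ of $\partial B_M(o,\rho)$.
\end{enumerate}
\end{theo}

The functional $\bphi$ enters only through one consequence of the second variation formula:
\begin{equation}\label{eq:stab}
\int_M|A|^2\psi^2\le\sqrt2\int_M|\nabla\psi|^2\qquad\text{for all }\psi\in\Lip_c(M).
\end{equation}
We will prove the following statement, in which $M$ need not satisfy any equation.

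\begin{theo}\label{theo:general}
Let $X:M^3\to\RR^4$ be a complete immersion satisfying \eqref{eq:stab}. Then
\begin{equation}\label{eq:chord}
\dist_g(p,q)\le Q\,|X(p)-X(q)|\qquad\text{for all }p,q\in M .
\end{equation}
In particular, $X$ is a proper embedding. Moreover, the preimage of any closed Euclidean ball of radius $\rho$ has volume at most $V_0\rho^3$.
\end{theo}

\begin{rema}
In \cite{CL} the constant $Q$ exceeds $10^{13}$, and $V_0$ depends on $\Phi$. That paper also contains a separate interior estimate for immersions with boundary, which we do not treat.
\end{rema}

\subsection{Related work}

The only earlier proof of Theorem \ref{theo:main} that we know is the one in \cite{CL}. Li--Xia \cite{LX} carried that method to $\RR^5$ and $\RR^6$. For the area functional there are now several short proofs of flatness in $\RR^4$ \cite{CMR,CCMMR,HW,Lyn}. They rest on Simons' identity, whose anisotropic form involves derivatives of $\Phi$ that \eqref{eq:pinch} does not control.

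The idea of studying geodesics after a conformal change by a power of a positive Jacobi field $u$ comes from Fischer-Colbrie \cite{FC} and Shen--Ye \cite{SYe}. Catino--Mastrolia--Roncoroni \cite{CMR} applied it in $\RR^4$. The closest work to ours is that of Hong--Wang \cite{HW}. Our Riccati inequality is a consequence of their Proposition 2.1 and the Gauss equation. The Jacobian bound in Section \ref{sec:volume}, and the device of centering at a minimum of the weight, appear in the proof of their Theorem 1.1, where they bound the volume of regions swept out by conformal geodesics. We reprove what we need.

Lemma \ref{lemm:chord} is a quantitative variant of the Nehari-type injectivity criterion for curves of Chuaqui--Gevirtz \cite{CG}; compare \cite{CDO}. See \cite{Chu} for an application of that criterion to minimal immersions. Lemma \ref{lemm:parabolic} combines the Bochner argument of Schoen--Yau \cite{SY} with an integral form of the Cheng--Yau estimate \cite{CY}. The superharmonic function in Section \ref{sec:conformal} is modeled on the Busemann function of Cheeger--Gromoll \cite{CGr}.

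Two points appear to be new. First, for a large enough power of the weight, the Riccati inequality controls the curvature of a geodesic \emph{as a curve in $\RR^4$} well enough to give \eqref{eq:chord}. Second, the conformal metric is still complete for such a power. (The metric in \cite{CMR} is $u^{4/3}g$, whereas our exponent is close to $4$.)

\subsection{Notation}
\begin{itemize}
\item Immersions are smooth, and $M$ is connected and without boundary.
\item $g$ is the induced metric and $A$ is the second fundamental form. The operators $\nabla$, $\Delta$, the measure $\mu$ and the balls $B_M$ always refer to $g$.
\item $\Lip_c(M)$ is the space of compactly supported Lipschitz functions.
\item $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_4$ is the $L^4$ norm.
\item $o\in M$ is a base point, and $b=1.01$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:volume} contains the geometric argument. It deduces Theorem \ref{theo:general} from the existence of a suitable conformal metric. Section \ref{sec:prelim} collects preliminaries and derives Theorem \ref{theo:main}. Section \ref{sec:parabolic} constructs cutoff functions, and Section \ref{sec:conformal} constructs the conformal metric. Appendix \ref{app} recalls the second variation of $\bphi$.

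\section{Volume growth from geodesics}\label{sec:volume}

Let $X$ be as in Theorem \ref{theo:general}, and consider a smooth metric $\tilde g=\sigma^2g$ with $\sigma>0$. By a \emph{segment} we mean a minimizing $\tilde g$-geodesic $\gamma:[0,L]\to M$ parametrized by \emph{$g$-arclength} $s$. We write $\kappa=|(X\circ\gamma)''|$ for its curvature in $\RR^4$.

Suppose that $s>0$ and that $\gamma(s)$ is not conjugate to $p=\gamma(0)$, as is always the case for $s<L$. Near $\gamma(s)$, let $t$ be the $\tilde g$-norm of the corresponding local inverse of the $\tilde g$-exponential map at $p$. Then $t$ is smooth, and $t\ge\dist_{\tilde g}(p,\cdot)$ with equality on $\gamma$. By the Gauss lemma, $|\nabla t|=\sigma$, and $\nabla t=\sigma\gamma'$ on $\gamma$. We set
\[
m(s)=\frac{\Delta t}{\sigma}(\gamma(s)).
\]
The next proposition is proved in Section \ref{sec:conformal}.

\begin{prop}\label{prop:metric}
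One can choose $\sigma$ so that:
\begin{enumerate}[label=(\alph*)]
\item $m'+\frac12m^2+\frac b2\kappa^2\le0$ along every segment;
\item $\tilde g$ is complete.
\end{enumerate}
\end{prop}

If $m(s)>0$, then (a) gives $m>0$ and $(1/m)'\ge\frac12$ on $(0,s]$. Thus (a) alone implies
\begin{equation}\label{eq:m}
m(s)\le2/s .
\end{equation}
Because $b>1$, it also makes the length of a segment comparable to its chord.

\begin{lemm}\label{lemm:chord}
Every segment satisfies $L\le Q\,|X(\gamma(L))-X(\gamma(0))|$.
\end{lemm}

\begin{proof}
For $\psi\in C_c^\infty(0,L)$, multiply (a) by $\psi^2$ and integrate by parts:
\begin{equation}\label{eq:index}
b\int_0^L\kappa^2\psi^2\le\int_0^L\big(4m\psi\psi'-m^2\psi^2\big)\le4\int_0^L(\psi')^2 .
\end{equation}
By density, the outer inequality holds for all Lipschitz $\psi$ vanishing at $0$ and $L$. Put
\[
c=X\circ\gamma,\qquad w=\frac{c(L)-c(0)}{L},\qquad\delta=|w|,\qquad z(s)=c(s)-c(0)-sw .
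\]
We take $\psi=|z|$. Let $e=z/|z|$ where $z\ne0$, and $e=0$ elsewhere, so that $\psi'=e\cdot c'-e\cdot w$ almost everywhere. Using $c''\perp c'$, then Young's inequality and \eqref{eq:index}, we find
\begin{align*}
L(1-\delta^2)=\int_0^L|z'|^2=-\int_0^Lz\cdot c''
&\le\int_0^L\kappa\psi\sqrt{1-(e\cdot c')^2}\\
&\le\frac1{\sqrt b}\int_0^L\Big((\psi')^2+1-(e\cdot c')^2\Big)\le\frac{L(1+\delta)^2}{\sqrt b}.
\end{align*}
Hence $\delta\ge\frac{\sqrt b-1}{\sqrt b+1}\ge\frac{b-1}{2(b+1)}=\frac1{402}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:general}]
By (b), any two points are joined by a segment, so Lemma \ref{lemm:chord} gives \eqref{eq:chord}. Let $K\ne\emptyset$ be the preimage of a closed ball of radius $\rho$. It is closed, and bounded by \eqref{eq:chord}, hence compact. Thus $X$ is a proper embedding.

Choose $p\in K$ with $\sigma(p)=\min_K\sigma$. Away from $p$ and its $\tilde g$-cut locus, which has measure zero, each point is reached from $p$ by a unique segment. We use the $g$-length $s$ and the initial direction $\theta\in S^2$ of this segment as coordinates. Write $d\mu=J\,ds\,d\theta$, so that $J/s^2\to1$ as $s\to0$. Since $\nabla t=\sigma\partial_s$, we have
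\[
m=\sigma^{-1}\Div(\sigma\partial_s)=\partial_s\log(\sigma J).
\]
By \eqref{eq:m}, $\sigma J/s^2$ is nonincreasing in $s$, and so $\sigma J\le\sigma(p)s^2$. At points of $K$ we therefore have $J\le s^2$, and also $s\le2Q\rho$ by Lemma \ref{lemm:chord}. It follows that
\[
|K|\le4\pi\int_0^{2Q\rho}s^2\,ds=V_0\rho^3.\qedhere
\]
\end{proof}

\section{Preliminaries on stability}\label{sec:prelim}

\subsection{Second variation}
Let $S=\nabla\nu$ be the shape operator, and let $\Psi$ be the restriction of $D^2\Phi(\nu)$ to $TM$. For a $\bphi$-stationary and stable immersion, the second variation formula (Appendix \ref{app}) gives
\begin{equation}\label{eq:second}
\int_M\tr(\Psi S^2)\,\psi^2\le\int_M\langle\Psi\nabla\psi,\nabla\psi\rangle\qquad\text{for all }\psi\in\Lip_c(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:pinch}, the eigenvalues of $\Psi$ lie in $[1,\sqrt2]$. So \eqref{eq:second} implies \eqref{eq:stab}, and Theorem \ref{theo:general} applies. Since $B_M(o,\rho)\subset\{r\le\rho\}$, we obtain (i). By \eqref{eq:chord}, $\rho/Q\le r\le\rho$ on all of $\partial B_M(o,\rho)$, which gives (ii).
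\end{proof}

It remains to prove Proposition \ref{prop:metric}. From now on $X$ is as in Theorem \ref{theo:general}. Note that $M$ is noncompact: otherwise $\psi=1$ in \eqref{eq:stab} would give a closed hypersurface with $A=0$.

\subsection{The Gauss equation}
Let $P$ be a symmetric bilinear form in dimension three, let $T$ be a unit vector, and let $\tau=\tr P-P(T,T)$ be the trace of $P$ on $T^\perp$. In an orthonormal basis starting with $T$, we see that
\begin{equation}\label{eq:matrix}
|P|^2\ge2|PT|^2-P(T,T)^2+\tfrac12\tau^2\ge|PT|^2+\tfrac12\tau^2 .
\end{equation}
Take $P=A$ and put $k=A(T,T)$. The Gauss equation reads $\Ric(T,T)=k\tau-(|AT|^2-k^2)$. For $\beta\ge\frac12$, the first inequality in \eqref{eq:matrix} then gives
\begin{equation}\label{eq:gauss}
\Ric(T,T)+\beta|A|^2\ge\beta k^2+k\tau+\tfrac\beta2\tau^2\ge\big(\beta-\tfrac1{2\beta}\big)A(T,T)^2 .
\end{equation}
In particular, $\Ric\ge-\frac1{\sqrt2}|A|^2g$.

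\subsection{Two facts from linear theory}
We use the following standard results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $V$ be smooth on a complete noncompact manifold, with $\int V\psi^2\le\int|\nabla\psi|^2$ for all $\psi\in\Lip_c$. Then $\Delta u+Vu=0$ has a smooth positive solution \cite[Theorem 1]{FCS}.
\item\label{F2} Let $d$ be continuous and $h$ smooth on an open set. Suppose that near each point $y$ there is a smooth function $\varphi\ge d$ with $\varphi(y)=d(y)$ and $\Delta\varphi(y)\le h(y)$. Then $\Delta d\le h$ in the sense of distributions; see \cite[Section 3]{Wei} or \cite{MMU}.
\end{enumerate}

\section{Parabolicity}\label{sec:parabolic}

The next lemma says that $M$ is $4$-parabolic.

\begin{lemm}\label{lemm:parabolic}
There are $\eta_j\in\Lip_c(M)$ such that $\|\nabla\eta_j\|_4$ is bounded and $\eta_j\to\infty$ uniformly on $B_M(o,1)$.
\end{lemm}

\begin{proof}
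Fix $0\le\chi\in C_c^\infty(B_M(o,1))$ with $\int\chi=1$, and increasing smooth bounded domains $\Omega_j\supset\overline{B_M(o,j)}$. Put $\lambda=j^{-2}$, and let $v=v_j>0$ solve
\[
\lambda v-\Delta v=\chi\ \text{ in }\Omega_j,\qquad v=0\ \text{ on }\partial\Omega_j .
\]
Define
\[
\phi=\log(1+v/\lambda),\qquad\zeta=|\nabla\phi|,\qquad\xi=\big(1-\dist_g(o,\cdot)/j\big)_+,\qquad\eta_j=\xi\phi .
\]
Below, integrals are over $\Omega_j$, and $C$ denotes constants independent of $j$. By the maximum principle, $v_j\ge v_1\ge1/C$ on $B_M(o,1)$. Thus $\eta_j\to\infty$ uniformly there.

Testing the equation with $v/(v+\lambda)$ gives
\[
\lambda\int\zeta^2+\lambda\int\frac{v^2}{v+\lambda}\le1 .
\]
We have $|\nabla\xi|^2\le\lambda$, as well as
\[
\frac{v^2}{v+\lambda}=2\lambda(\cosh\phi-1)\ge\frac{\lambda\phi^4}{12},\qquad\Delta\phi+\zeta^2=\frac{\lambda v-\chi}{v+\lambda}.
\]
Therefore
\begin{equation}\label{eq:bounds}
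\|\zeta\nabla\xi\|\le1,\qquad\|\phi\nabla\xi\|_4\le C,\qquad\|\Delta\phi+\zeta^2\|\le C .
\end{equation}
Since $0\le\xi\le1$, it remains to bound $N=\|\xi\zeta^2\|$.

Let $\tau$ be the trace of $\nabla^2\phi$ on $(\nabla\phi)^\perp$ where $\zeta>0$, and let $\tau=0$ elsewhere. By Bochner's formula, \eqref{eq:matrix} and \eqref{eq:gauss}, almost everywhere
\begin{align*}
\Div\big(\tfrac12\nabla\zeta^2-\Delta\phi\,\nabla\phi\big)&=|\nabla^2\phi|^2+\Ric(\nabla\phi,\nabla\phi)-(\Delta\phi)^2\\
&\ge|\nabla\zeta|^2+\tfrac12\tau^2-\tfrac1{\sqrt2}|A|^2\zeta^2-(\Delta\phi)^2 .
\end{align*}
Integrate against $\xi^2$ and apply \eqref{eq:stab} with $\psi=\xi\zeta$. All terms containing $\nabla\zeta$ cancel, leaving
\[
\tfrac12\|\xi\tau\|^2\le\int\Big(\xi^2(\Delta\phi)^2+2\xi\,\Delta\phi\,\langle\nabla\xi,\nabla\phi\rangle+\zeta^2|\nabla\xi|^2\Big)\le\big(\|\xi\Delta\phi\|+\|\zeta\nabla\xi\|\big)^2 .
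\]
By \eqref{eq:bounds}, $\|\xi\tau\|\le\sqrt2\,N+C$. Next, integrate the identity
\[
\Div(\zeta^2\nabla\phi)=\zeta^2(3\Delta\phi-2\tau)
\]
against $\xi^2$. The Cauchy--Schwarz inequality yields
\[
3N^2\le N\big(2\|\xi\tau\|+3\|\Delta\phi+\zeta^2\|+2\|\zeta\nabla\xi\|\big)\le2\sqrt2\,N^2+CN .
\]
As $2\sqrt2<3$, this bounds $N$.
\end{proof}

\section{A complete conformal metric}\label{sec:conformal}

Since $b^2/2<1/\sqrt2$, \eqref{eq:stab} and \ref{F1} provide $u>0$ with $\Delta u+\frac{b^2}2|A|^2u=0$. We choose $\sigma=u^{2/b}$. Then $f=\log\sigma$ satisfies
\begin{equation}\label{eq:f}
\Delta f=-\tfrac b2|\nabla f|^2-b|A|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:metric}(a)]
Put $T=\nabla t/\sigma$ and $P=\nabla^2t/\sigma$, and let a prime denote the derivative along $T$. Then $\tr P=m$. Differentiating $|\nabla t|=\sigma$ gives $PT=\nabla f$. Hence $\nabla_TT=\nabla f-f'T$, and
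\[
\kappa^2=|\nabla f|^2-(f')^2+A(T,T)^2 .
\]
Divide Bochner's formula for $t$ by $\sigma^2$ and use \eqref{eq:matrix}:
\begin{align*}
\Delta f+2|\nabla f|^2&=|P|^2+m'+f'm+\Ric(T,T)\\
&\ge2|\nabla f|^2-(f')^2+\tfrac12(m-f')^2+m'+f'm+\Ric(T,T).
\end{align*}
The terms $f'm$ cancel. By \eqref{eq:f}, \eqref{eq:gauss} with $\beta=b$, and $b\ge1$, we conclude that
\begin{align*}
m'+\tfrac12m^2&\le\Delta f+\tfrac12(f')^2-\Ric(T,T)\\
&\le-\tfrac b2\big(|\nabla f|^2-(f')^2\big)-\big(b-\tfrac1{2b}\big)A(T,T)^2\le-\tfrac b2\kappa^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:metric}(b)]
Let $d_j=\dist_{\tilde g}(\cdot,M\setminus B_M(o,j))$. If $d_j(o)\to\infty$, then $\tilde g$-bounded sets are precompact and we are done. Otherwise the $d_j$, which are $1$-Lipschitz for $\tilde g$, increase locally uniformly to a finite function $d>0$, the distance to infinity. We claim that
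\begin{equation}\label{eq:d}
|\nabla d|=\sigma\ \text{ almost everywhere},\qquad\Delta d\le0\ \text{ weakly}.
\end{equation}

Let $y\in B_M(o,R)$ and $j>R$. Since $\overline{B_M(o,j)}$ is compact, $d_j(y)$ is realized by a segment from $\partial B_M(o,j)$ to $y$, of $g$-length $L\ge j-R$. So, for small $\eps$, the minimum of $d_j$ on the $\tilde g$-sphere of radius $\eps$ about $y$ is $d_j(y)-\eps$. The same then holds for $d$, which proves the first assertion.

For the second we use Calabi's barrier \cite{Cal}. Let $p$ be the point of the segment with $s=L/2$. It is not conjugate to $y$, so the function $t$ of the half-segment from $p$ to $y$ is smooth near $y$. We have $d_j\le d_j(p)+t$ near $y$, with equality at $y$, and $\Delta t(y)\le4\sigma(y)/L$ by \eqref{eq:m}. By \ref{F2}, $\Delta d_j\le4\sigma/(j-R)$ weakly in $B_M(o,R)$. Letting $j\to\infty$ proves \eqref{eq:d}.

Now put $\zeta=\sigma/d$. Given $\eta\in\Lip_c(M)$, set
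\[
\psi=\eta\zeta,\qquad W=\nabla\psi,\qquad Z=\psi\nabla\log d,\qquad E=\zeta\nabla\eta ,
\]
so that $\psi\nabla f=W+Z-E$. Testing $\Delta d\le0$ with $\psi^2/d$ gives $\|Z\|^2\le2\int\langle W,Z\rangle$, that is,
\[
\|Z-W\|\le\|W\| .
\]
Testing \eqref{eq:f} with $\psi^2$ and using \eqref{eq:stab} gives
\[
\|b\psi\nabla f-2W\|^2=4\|W\|^2-2b^2\int_M|A|^2\psi^2\ge\big(4-2\sqrt2\,b^2\big)\|W\|^2\ge(1.05)^2\|W\|^2 .
\]
On the other hand, $b\psi\nabla f-2W=b(Z-W)+2(b-1)W-bE$. The triangle inequality thus yields
\[
1.05\,\|W\|\le1.03\,\|W\|+1.01\,\|E\| .
\]
Since $|\nabla\log d|=\zeta$ by \eqref{eq:d}, it follows that
\[
\|\eta\zeta^2\|=\|Z\|\le2\|W\|\le101\,\|\zeta\nabla\eta\| .
\]
Replacing $\eta$ by $\eta^2$ and applying H\"older's inequality, we obtain
\[
\|\eta\zeta\|_4\le202\,\|\nabla\eta\|_4\qquad\text{for all }\eta\in\Lip_c(M).
\]
As $\zeta>0$, this contradicts Lemma \ref{lemm:parabolic}.
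\end{proof}

\appendix

\section{The second variation formula}\label{app}

We recall the classical computation. Let $X_\eps=X+\eps\psi\nu$ with $\psi\in C_c^\infty(M)$, so that $\dot\nu=-\nabla\psi$ and $\dot g=2\psi A$. Put $Y=D\Phi(\nu)$. By homogeneity, $Y\cdot\nu=\Phi(\nu)$ and $D^2\Phi(\nu)\nu=0$. The first variation is therefore
\[
\int_M\big(\Phi(\nu)\,\psi\tr S-Y\cdot\nabla\psi\big)=\int_M\psi\,\Div_MY .
\]
Both $dY=\Psi S$ and $\dot Y=-\Psi\nabla\psi$ take values in $TM$. Differentiating $\Div_MY=g^{ij}\,\partial_iY\cdot\partial_jX$ at $\eps=0$ thus gives $-\Div(\Psi\nabla\psi)-\tr(\Psi S^2)\psi$. If $M$ is $\bphi$-stationary, then $\Div_MY=0$, and the second variation equals
\[
\int_M\big(\langle\Psi\nabla\psi,\nabla\psi\rangle-\tr(\Psi S^2)\psi^2\big).
\]
This gives \eqref{eq:second} for smooth $\psi$, and by approximation for $\psi\in\Lip_c(M)$.

\end{document}
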